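\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{Ma}}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\tM}{\widetilde M}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tS}{\widetilde S}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\renewcommand{\thetheorem}{\Roman{section}.\arabic{theorem}}
\renewcommand{\thelemma}{\Roman{section}.\arabic{lemma}}
\renewcommand{\theprop}{\Roman{section}.\arabic{prop}}
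\renewcommand{\theclaim}{\Roman{section}.\arabic{claim}}
\title{Chern classes for arbitrary subschemes of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Aluffi's blow-up formula for MacPherson's Chern class of a hypersurface in a nonsingular variety to every closed subscheme of every variety in characteristic $0$. The formula uses one canonical modification of the ambient variety, holds in the Chow group of the subscheme, and can be written in terms of divisors defined by jacobian minors. We also show that the original shape of the formula, with a single divisor $X-\cY$, cannot be kept in higher codimension. In particular, a conjecture of Fullwood and Wang is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

MacPherson's Chern class $\csm(X)$ of a singular variety is determined by its functorial properties. Computing it from the definition requires either local Euler obstructions or resolutions of singularities. For hypersurfaces, Aluffi \cite{A1} found a way around both. Let $X$ be a hypersurface in a nonsingular variety $M$, over an algebraically closed field of characteristic $0$. Let $\pi$ be the blow-up of $M$ along the singular scheme $Y$ of $X$, with exceptional divisor $\cY$. His theorem is
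\begin{equation}
\csm(X)=c(TM)\cap\pi_*\frac{[X]-[\cY]}{1+X-\cY}.\tag{$*$}
\end{equation}
He asked whether this is peculiar to hypersurfaces, or whether something similar holds for all varieties. We give a formula with no hypothesis on $X$ or $M$, and we identify the feature of $(*)$ that has to be given up.

Let $X\subsetneq M$ be any closed subscheme of any variety, with ideal $I$. On a suitable modification $\pi:\tM\to M$, which for nonsingular $M$ is the blow-up of one explicit ideal, we have:
\begin{itemize}
\item the inverse image of $X$, a Cartier divisor, again denoted $X$;
\item the Nash tangent bundle $T$ of $M$;
\item a locally free sheaf consisting of the $\theta\in T$ with $\theta(I)\subset I\cO_{\tM}$, and the quotient $\cN$ of $T$ by this sheaf.
\end{itemize}
The sheaf $\cN$ is supported over $X$, and its Chern classes are localized there. Write $c_*$ for MacPherson's transformation and $\Eu_M$ for the local Euler obstruction.

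\begin{thmA}
In $A_*X$,
\begin{equation}
c_*(\Eu_M\cdot\one_X)=\pi_*\left(c(T)\,\frac{c(\cN)-1}{c(\cN)}\cap[\tM]\right).\tag{$**$}
\end{equation}
In particular, the right-hand side is $\csm(X)$ if $M$ is nonsingular.
\end{thmA}

For a hypersurface in a nonsingular variety, $c(\cN)=1+X-\cY$, and $(**)$ is $(*)$. For a point of a singular variety, $(**)$ is the Gonz\'alez-Sprinberg--Verdier formula for the Euler obstruction.

Equations for $X$ turn $(**)$ into a formula in divisors. Suppose that $M$ is nonsingular and that $X$ is cut out by sections $f_1,\dots,f_r$ of line bundles $L_1,\dots,L_r$. No regularity or genericity is required of them. Let $Y_k\subset M$ have ideal
\[
\sum_{j=0}^k I^{k-j}\cdot\bigl(j\times j\text{ minors of the jacobian matrix of }f_1,\dots,f_k\bigr).
\]
After blowing up $X$ and the $Y_k$ we obtain
\begin{equation}
\csm(X)=c(TM)\cap\pi_*\left(1-\prod_{k=1}^r\Bigl(1-\frac{X-\cY_k+\cY_{k-1}}{1+L_k-\cY_k+\cY_{k-1}}\Bigr)\right).\tag{$*{*}*$}
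\end{equation}

One might hope for more, namely that $(*)$ itself holds in every codimension, on a modification where $X$ and $Y$ both become divisors. Fullwood and Wang \cite{FW} conjectured this for $Y$ the singular scheme. It is false, and no other natural choice of $Y$ repairs it.

To state this, call a \emph{rule} an assignment of a closed subscheme $Y(X)\subsetneq M$ to each closed subscheme $X\subsetneq M$ of a nonsingular variety, commuting with smooth pull-backs. A rule is of \emph{jacobian type} if it has the following property for each $n$ and $r$: a fixed finite list of polynomials with constant coefficients, in $f_1,\dots,f_r$ and their partial derivatives of any order, generates the ideal of $Y(X)$ whenever $X\subset\Af^n$ has ideal $(f_1,\dots,f_r)$.

\begin{thmB}\leavevmode
\begin{enumerate}
\item For a nodal plane cubic $X\subset\PP^3$, formula $(*)$ fails for every closed subscheme $Y$ of $X$.
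\item For every rule, $(*)$ with $Y=Y(X)$ fails for some subvariety $X$ of codimension $2$.
\item For any two rules $Y',Y''$ of jacobian type, $(*)$ with $\cY'-\cY''$ in place of $X-\cY$ fails for some subscheme $X$ of codimension $2$.
\end{enumerate}
\end{thmB}

The closest earlier results assume that $M$ is nonsingular. Parusi\'nski and Pragacz \cite{PP} reproved $(*)$ using characteristic cycles, and Fullwood \cite{Fw} treated hypersurfaces of nonsingular complete intersections. Aluffi \cite{A4} obtained a formula in $A_*M$ for arbitrary $X$, using the Cayley hypersurface of Callejas-Bedregal, Morgado and Seade (see also \cite{CCMS}). Over $\mathbb C$, he has recently lifted it to $A_*X$ and to characteristic cycles \cite{A5}. These formulas start from a vector bundle with a section vanishing on $X$, and blow up a projective bundle over $M$. Theorem A involves no such choice and does not raise the dimension. It also allows $M$ to be singular, and even to admit no embedding in a nonsingular variety. Theorem~\ref{I3} gives the characteristic cycle in the same generality.

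The use of logarithmic forms in this subject goes back to Ginsburg \cite{G} and Aluffi \cite{A2}. Maxim, Rodriguez, Wang and Wu \cite{MRWW} compute $c_*$ from closures of conormal varieties in the logarithmic cotangent bundle of a normal crossing pair. For quasi-projective complex $M$, their theorem, applied to a suitable embedding of the blow-up of $X$, gives another route to the image of $(**)$ in $A_*M$. Our proof does not use it. We run MacPherson's graph construction \cite{M} on two bundle maps at once, and remove the unwanted terms by a dimension count modeled on \cite[\S3.8]{A1}.

The different forms of Theorem A are stated in \S1. In \S2 they are reduced to one proposition, which is proved in \S3. Theorem B is proved in \S4, and \S5 contains some consequences.

The ground field is algebraically closed of characteristic $0$. Schemes are separated and of finite type, and varieties are integral. A \emph{model} of a variety is a variety with a proper birational map to it. Normal crossing divisors have nonsingular components. We omit pull-backs, and push-forwards by inclusions. Throughout, $n=\dim M$.

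\section{Statements of the formula}

\subsection{MacPherson's class and localized Chern classes}
There is a unique transformation $c_*$ from constructible functions to Chow groups which commutes with proper push-forward and sends $\one_W$ to $c(TW)\cap[W]$ for nonsingular $W$ (\cite{M,K,A3}). By definition, $\csm(X)=c_*(\one_X)$. The functions $\rho_*\one_W$, with $W$ nonsingular and $\rho$ proper, generate all constructible functions. Hence $c_*$ commutes with \'etale pull-back.

Let $\nu:\widehat Z\to Z$ be the Nash blow-up of a variety, with Nash tangent bundle $T$. Mather's class and the local Euler obstruction are
\[
\cma(Z)=\nu_*(c(T)\cap[\widehat Z]),\qquad
\Eu_Z(p)=\int c(T)\cap s(\nu^{-1}(p),\widehat Z)
\]
(\cite{GS}; \cite[Example 4.2.9]{F}).

Let $\varphi:A\to C$ be a map between vector bundles of equal rank on a scheme $V$, which is an isomorphism off a closed set $S$. The complex $C^\vee\to A^\vee$ has localized Chern classes $c_i^S$, $i>0$ (\cite[\S18.1]{F}; \cite{St}). They are bivariant classes: they map $A_*V'$ to $A_*(S\times_VV')$ for every $V'\to V$, compatibly with base change, proper push-forward and Chern classes of bundles. The total class $1+\sum c_i^S$ refines $c(A^\vee)/c(C^\vee)$, and is multiplicative in exact triangles of complexes.

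If $V$ is a variety and $S\ne V$, the complex resolves the sheaf $\cN=\operatorname{coker}\varphi^\vee$. The total class then depends only on $\cN$, and is denoted $c(\cN)$. We put
\[
\delta(\varphi)=c(C^\vee)\sum_{i>0}c_i^S,
\]
which in this case equals $c(A^\vee)\bigl(1-c(\cN)^{-1}\bigr)$. The standard properties take the following form.
\begin{itemize}
\item[($\delta1$)] After push-forward to $V$, $\delta(\varphi)$ becomes $c(A^\vee)-c(C^\vee)$. It acts as this difference on any variety mapping into $S$.
\item[($\delta2$)] If $A,C$ are line bundles and $\varphi$ vanishes on a Cartier divisor $\Delta$, then $\delta(\varphi)$ is intersection with $\Delta$.
\item[($\delta3$)] Let $(\varphi_1,\varphi,\varphi_2)$ map an exact sequence of bundles $0\to A_1\to A\to A_2\to0$ to another, $0\to C_1\to C\to C_2\to0$, isomorphically off $S$. Then
\[
\delta(\varphi)=c(C_2^\vee)\,\delta(\varphi_1)+c(A_1^\vee)\,\delta(\varphi_2).
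\]
\end{itemize}

\subsection{MacPherson's class and the sheaf $\cN$}
Let $\pi:\tM\to M$ be a model on which $I$ becomes invertible, with local generator $f_0$. Inside the constant sheaf of rational one-forms, consider the $\cO_{\tM}$-modules
\[
\Lambda_M=\langle\,dg: g\in\cO_M\,\rangle\quad\subset\quad
\Lambda_{M,X}=\langle\,dg,\ df/f_0: g\in\cO_M,\ f\in I\,\rangle .
\]
Call the model \emph{adapted} if both are locally free. Adapted models exist: blow up $X$, and take the closure of the generic point in the Grassmannians of rank-$n$ quotients of these two coherent sheaves. A model dominating an adapted one is adapted, and the two bundles pull back.

On an adapted model, $T=\Lambda_M^\vee$ is the Nash tangent bundle, and
\[
\Lambda_{M,X}^\vee=\{\theta\in T:\theta(I)\subset I\cO_{\tM}\},\qquad \cN=T/\Lambda_{M,X}^\vee .
\]
The precise form of Theorem A is the following.

\begin{theorem}\label{I1}
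For every closed subscheme $X\subsetneq M$ of a variety and every adapted model,
\[
c_*(\Eu_M\cdot\one_X)=\pi_*\bigl(c(T)(1-c(\cN)^{-1})\cap[\tM]\bigr)\quad\text{in }A_*X .
\]
\end{theorem}

There is a simple test for a model to be adapted. By Cramer's rule, a coherent subsheaf of full rank in a vector bundle on a variety is locally free exactly when its ideal of maximal minors is invertible. Suppose that $\Lambda_M$ is locally free. The subsheaf $\Lambda_{M,X}(-X)\subset\Lambda_M$ is generated by $f_0\Lambda_M$ and the differentials of local generators $f_i$ of $I$. Its ideal of maximal minors is therefore
\begin{equation}\label{eqJ}
J=\sum_{j=0}^n I^{n-j}\cdot\bigl(j\times j\text{ minors of }(\theta_lf_i)\bigr),
\end{equation}
where $\theta_1,\dots,\theta_n$ is a local basis of $T$. For nonsingular $M$, this is the zeroth Fitting ideal of $\Omega_X$ as an $\cO_M$-module, and the smallest adapted model is the blow-up of $M$ along $IJ$.

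\subsection{MacPherson's class and jacobian divisors}
Let $X\subsetneq M$ be the zero scheme of sections $f_1,\dots,f_r$ of line bundles $L_1,\dots,L_r$. Such sections exist whenever $M$ is quasi-projective or nonsingular. On the Nash blow-up of $M$, let $Y_k$ have ideal
\[
\sum_{j=0}^k I^{k-j}\cdot\bigl(j\times j\text{ minors of }(\theta_lf_i)_{l\le n,\ i\le k}\bigr).
\]
The empty minor is $1$, so $Y_0=\emptyset$. Let $\pi:\tM\to M$ be a model dominating the Nash blow-up, on which $X$ and the $Y_k$ become Cartier divisors $X$ and $\cY_k$. We write $L_k$ also for $c_1(L_k)$.

\begin{theorem}\label{I2}
The divisors $X-\cY_k+\cY_{k-1}$ are effective and supported over $X$, and in $A_*X$
\[
c_*(\Eu_M\cdot\one_X)=\pi_*\left(c(T)\Bigl(1-\prod_{k=1}^r\Bigl(1-\frac{X-\cY_k+\cY_{k-1}}{1+L_k-\cY_k+\cY_{k-1}}\Bigr)\Bigr)\cap[\tM]\right).
\]
\end{theorem}

For $r=1$ this extends $(*)$, with the same divisor $X-\cY$, to Cartier divisors in singular varieties.

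\begin{proof}[Proof, assuming Theorem~\ref{I1}]
On $\tM$, the ideal \eqref{eqJ} is $f_0^{\,n-r}$ times the ideal of $\cY_r$. So the model is adapted.

Put $E_k=L_1\oplus\dots\oplus L_k$. The map
\[
T\to E_k/E_k(-X),\qquad\theta\mapsto(\theta f_1,\dots,\theta f_k)
\]
is independent of local trivializations. Write its image as $\cN_k=\cF_k/E_k(-X)$, with $\cF_k\subset E_k$. Then $\cN_r\cong\cN$. The maximal minors of $\cF_k\subset E_k$ generate the ideal of $\cY_k$. Hence $\cF_k$ is locally free, and $\det\cF_k=(\det E_k)(-\cY_k)$.

The projection $\cF_k\to\cF_{k-1}$ is onto, so its kernel is an invertible subsheaf of $L_k$. Taking determinants identifies it with $L_k(-\cY_k+\cY_{k-1})$. It contains $L_k(-X)$, which proves the first assertion. We obtain exact sequences
\[
0\to L_k(-\cY_k+\cY_{k-1})/L_k(-X)\to\cN_k\to\cN_{k-1}\to0 .
\]
By ($\delta2$), the inverse Chern class of the first term is the $k$-th factor in the statement. The product of these factors is thus $c(\cN)^{-1}$.
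\end{proof}

\subsection{Lattices and the characteristic cycle}\label{lattices}
A \emph{lattice} is a locally free subsheaf of rank $n$ of the constant sheaf of rational one-forms, on some model of $M$. We identify a lattice with its pull-backs to higher models, and compare lattices on a common model.

A lattice $\Lambda$ is \emph{logarithmic} if
\[
\Lambda_M\subset\Lambda\subset\Omega_W(\log D)
\]
for some nonsingular model $W$ and some normal crossing divisor $D\subset W$. Logarithmic forms pull back to logarithmic forms. So the sum of two logarithmic lattices, made locally free on a higher model, is logarithmic.

If $I\cO_W$ is invertible and its divisor is supported on $D$, then
\begin{equation}\label{eqlog}
\Lambda_{M,X}\subset\Omega_W(\log D).
\end{equation}
Indeed, for $f=gf_0$ we have $df/f_0=dg+g\,df_0/f_0$. Thus $\Lambda_{M,X}$ is logarithmic.

The graph construction attaches a cycle on $M$ to a logarithmic lattice $\Lambda$. Let $\iota:\Lambda_M\to\Lambda$ be the inclusion, on a model $V$. Embed $V\times\Af^1$ in $\operatorname{Grass}_n(\Lambda_M\oplus\Lambda)\times\PP^1$ by the graph of $t\iota$. Let $\Gamma$ be the closure, $Q$ the universal quotient bundle, and $[\Gamma_\infty]=\sum n_U[U]$ the fiber at $t=\infty$. For a component $U$ with image $Z_U\subset M$, let $q(U)$ be the coefficient of $[Z_U]$ in the push-forward of $c(Q^\vee)\cap[U]$ to $Z_U$. Define
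\[
\zeta(\Lambda)=\sum_U n_U\,q(U)\,[Z_U],\qquad
\Eu(\Lambda)=\sum_U n_U\,q(U)\,\Eu_{Z_U}.
\]

These may be computed on any model $\Gamma'$ of $\Gamma$. Indeed, the cycle $[\Gamma'_\infty]$ pushes forward to $[\Gamma_\infty]$. By the projection formula, a component mapping to $U$ with degree $d$ has $q=d\,q(U)$, and a contracted component has $q=0$. In particular, the choice of $V$ is irrelevant.

Where $\iota$ is an isomorphism, $\Gamma=V\times\PP^1$. So $[M]$ has coefficient $1$ in $\zeta(\Lambda)$, and the other components avoid every open subset of $M$ over which $\Lambda=\Lambda_M$.

\begin{theorem}\label{I3}
For every closed subscheme $X\subsetneq M$ of a variety,
\[
\Eu(\Lambda_{M,X})=\Eu_M\cdot\one_{M\smallsetminus X}.
\]
\end{theorem}

Thus $[M]-\zeta(\Lambda_{M,X})$ gives the expansion of $\Eu_M\cdot\one_X$ in Euler obstructions. For nonsingular $M$, replacing each $[Z]$ by $(-1)^{\dim Z}[T_Z^*M]$ yields the characteristic cycle of $X$.

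\section{The proof: reduction to a comparison of lattices}

Let $\lambda(X,M)\in A_*X$ denote the right-hand side of Theorem~\ref{I1}. By the projection formula, it is independent of the adapted model. Set $\lambda(M,M)=\cma(M)$. For a subvariety $Z\subset M$, write $\lambda(X,Z)$ for $\lambda(X\cap Z,Z)$, the intersection being scheme-theoretic.

For a lattice $\Lambda$ on a model $V$, let $\gamma(\Lambda)\in A_*M$ be the push-forward of $c(\Lambda^\vee)\cap[V]$. If $\Lambda\subset\Lambda'$ agree over $M\smallsetminus X$, let $\delta_X(\Lambda,\Lambda')\in A_*X$ be the push-forward of $\delta(\Lambda\to\Lambda')\cap[V]$. Its image in $A_*M$ is $\gamma(\Lambda)-\gamma(\Lambda')$. With this notation,
\[
\lambda(X,M)=\delta_X(\Lambda_M,\Lambda_{M,X}).
\]

Everything will follow from the next statement, proved in \S3. What makes it useful is that the coefficients $q_i$ do not depend on $X$.

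\begin{prop}\label{key}
Let $\Lambda$ be a logarithmic lattice, with $\zeta(\Lambda)=\sum q_i[Z_i]$.
\begin{enumerate}
\item[(a)] $\gamma(\Lambda)=\sum q_i\,\cma(Z_i)$ in $A_*M$.
\item[(b)] Let $X\subsetneq M$ be a closed subscheme. Let $\Lambda'$ be a logarithmic lattice which contains $\Lambda$ and $\Lambda_{M,X}$, and agrees with $\Lambda$ over $M\smallsetminus X$. Then
\[
\delta_X(\Lambda,\Lambda')=\sum q_i\,\lambda(X,Z_i)\quad\text{in }A_*X .
\]
\end{enumerate}
\end{prop}

For $\Lambda=\Omega_W$, part (a) is MacPherson's argument in \cite{M}.

\subsection{Points and divisors with normal crossings}

\begin{lemma}\label{point}
Let $M$ be complete of positive dimension, let $p\in M$, and let $\Lambda,\Lambda'$ be as in Proposition~\ref{key}(b) for the reduced point $X=p$. Then
\[
\Eu(\Lambda)(p)=\int\gamma(\Lambda)-\int\gamma(\Lambda').
\]
\end{lemma}

\begin{proof}
By the proposition, it suffices to check that $\int\lambda(p,Z)=\Eu_Z(p)$ for every subvariety $Z$. This is clear if $p\notin Z$ or $Z=p$. Otherwise, let $P$ be the inverse image of $p$ in an adapted model of $Z$, and let $T=\Lambda_Z^\vee$. Every function near $p$ differs by a constant from one vanishing at $p$, so $\Lambda_{Z,p}=\Lambda_Z(P)$. With $m=\dim Z$, we get
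\[
\int\lambda(p,Z)=\int\bigl(c_m(T)-c_m(T(-P))\bigr)=\int c(T)\cap\frac{[P]}{1+P}.
\]
This is $\Eu_Z(p)$, by the birational invariance of Segre classes.
\end{proof}

The second lemma is a localized form of the formula in \cite{A2}.

\begin{lemma}\label{snc}
Let $D=\bigcup D_j$ be a normal crossing divisor in a nonsingular variety $W$. Then
\[
\delta\bigl(\Omega_W\to\Omega_W(\log D)\bigr)\cap[W]=\csm(D)\quad\text{in }A_*D .
\]
Consequently $c(\Omega_W(\log D)^\vee)\cap[W]=c_*(\one_{W\smallsetminus D})$.
\end{lemma}

\begin{proof}
The cokernel of the dual map is $\bigoplus_j\cO(D_j)/\cO$. So the left-hand side equals
\[
c(TW)\Bigl(1-\prod_j\Bigl(1-\frac{D_j}{1+D_j}\Bigr)\Bigr)\cap[W]
=\sum_{H\ne\emptyset}(-1)^{|H|-1}c(TD_H)\cap[D_H],
\]
where $D_H=\bigcap_{j\in H}D_j$. This is $\csm(D)$ by inclusion-exclusion. The last assertion follows from ($\delta1$).
\end{proof}

\subsection{Deduction of the theorems}
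Both theorems are compatible with restriction to open subsets of $M$. By Nagata's theorem we may therefore assume that $M$ is complete, replacing $X$ by its schematic closure.

\begin{proof}[Proof of Theorem~\ref{I1}]
We show by induction on $n$ that $\lambda(X,M)=c_*(\Eu_M\cdot\one_X)$ for all closed subschemes $X$, including $X=M$. The case $n=0$ is trivial.

Let $\rho:W\to M$ be any nonsingular model. We first claim that
\begin{equation}\label{eqEu}
\Eu(\Omega_W)=\rho_*\one_W .
\end{equation}
Fix $p\in M$. By Hironaka's theorem there is a nonsingular model $W'\to W$, an isomorphism away from $\rho^{-1}(p)$, on which the inverse image of $p$ is a Cartier divisor with normal crossing support $D'$. By \eqref{eqlog}, Lemma~\ref{point} applies to $\Lambda=\Omega_W$ and $\Lambda'=\Omega_{W'}(\log D')$. Functoriality and Lemma~\ref{snc} give
\[
\gamma(\Lambda)=c_*(\rho_*\one_W),\qquad
\gamma(\Lambda')=c_*(\one_{M\smallsetminus p}\cdot\rho_*\one_W).
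\]
The difference has degree $(\rho_*\one_W)(p)$, which proves \eqref{eqEu}.

Now let $X\ne M$, and choose $W$ so that the inverse image of $X$ is a Cartier divisor with normal crossing support $D$. Write $\zeta(\Omega_W)=[M]+\sum q_i[Z_i]$, with $\dim Z_i<n$. Apply Proposition~\ref{key}(b) to $\Omega_W\subset\Omega_W(\log D)$, and use Lemma~\ref{snc}:
\[
\rho_*\csm(D)=\lambda(X,M)+\sum q_i\,\lambda(X,Z_i).
\]
On the other hand, $\rho_*\one_D=\one_X\cdot\rho_*\one_W$. So \eqref{eqEu} gives
\[
\rho_*\csm(D)=c_*(\Eu_M\cdot\one_X)+\sum q_i\,c_*(\Eu_{Z_i}\cdot\one_X).
\]
Both identities hold in $A_*X$, and the two sums agree by induction. Hence the first terms agree.

For $X=M$, argue in the same way with any nonsingular model $W$, using $\csm(W)$ in place of $\csm(D)$ and part (a) in place of part (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I3}]
Put $\Lambda=\Lambda_{M,X}$. Over $M\smallsetminus X$ we have $\Lambda=\Lambda_M$, so $\Eu(\Lambda)=\Eu_M$ there.

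For $p\in X$, let $\Lambda'=\Lambda+\Lambda_{M,p}$. This logarithmic lattice agrees with $\Lambda$ away from $p$, and with $\Lambda_M$ away from $X$. Since $\zeta(\Lambda_M)=[M]$, Proposition~\ref{key}(b) gives
\[
\delta_X(\Lambda_M,\Lambda')=\lambda(X,M)=\delta_X(\Lambda_M,\Lambda).
\]
Thus $\gamma(\Lambda')=\gamma(\Lambda)$, and $\Eu(\Lambda)(p)=0$ by Lemma~\ref{point}.
\end{proof}

\section{The proof: a double graph construction}

This section proves Proposition~\ref{key}. For part (a), take $X=\emptyset$ and $\Lambda'=\Lambda$ in what follows.

\subsection{Reduction to the components at infinity}
Choose $W$ and $D$ with $\Lambda'\subset\Omega_W(\log D)$. After blowing up $W$ and enlarging $D$, we may assume that $I\cO_W$ is invertible, with divisor supported on $D$. Then $W$ maps to the blow-up $B$ of $M$ along $X$.

On a sufficiently high model $V\to W$ we have a commutative square of bundles
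\[
\begin{CD}
A=\Lambda_M @>>> A'=\Lambda\\
@VVV @VVV\\
C=\Lambda_{M,X} @>>> C'=\Lambda'
\end{CD}
\]
whose vertical maps are isomorphisms over $M\smallsetminus X$. Embed $V\times\Af^1$ in
\[
\operatorname{Grass}_n(A\oplus A')\times_V\operatorname{Grass}_n(C\oplus C')\times\PP^1
\]
by the graphs of $t$ times the two horizontal maps. Let $\Gamma$ be the closure, $G$ and $G'$ the universal subbundles, and $Q$ and $Q'$ the universal quotients. This $\Gamma$ is a model of the variety used in \S\ref{lattices}, so $\Gamma_\infty$ and $Q$ compute $\zeta(\Lambda)$.

We need two facts about $\Gamma$.
\begin{itemize}
\item[(G1)] The map $A\oplus A'\to C\oplus C'$ carries $G$ into $G'$. It induces a map $\psi:Q\to Q'$, which is an isomorphism over $M\smallsetminus X$.
\item[(G2)] At a point of $\Gamma_\infty$, if $(a,a')$ lies in the fiber of $G$, then $a$ maps to $0$ in the fiber of $A'$. The same holds for $G'$ and $C\to C'$.
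\end{itemize}
The inclusion in (G1) is a closed condition that holds for finite $t$. For (G2), write $t=t_1/t_0$, and note that the equation $t_0a'=t_1\iota(a)$ holds on all of $\Gamma$.

On $\Gamma_0=V$, the map $\psi$ is the inclusion $\Lambda\to\Lambda'$. The cycles $[\Gamma_0]$ and $[\Gamma_\infty]$ are rationally equivalent on $\Gamma$. Applying $c(Q^\vee)$ and $\delta(\psi)$ to both, we see that the proposition follows from:

\begin{claim}\label{claim}
Let $U$ be a component of $\Gamma_\infty$, with image $Z\subset M$.
\begin{enumerate}
\item[(a)] The class $c(Q^\vee)\cap[U]$ pushes forward to $q(U)\,\cma(Z)$ in $A_*Z$.
\item[(b)] The class $\delta(\psi)\cap[U]$ pushes forward to $q(U)\,\lambda(X,Z)$ in $A_*X$.
\end{enumerate}
\end{claim}

Fix such a $U$; it has dimension $n$. We are free to replace it by any of its models.

\subsection{Logarithmic forms on the blow-up}
Let $f$ be a local equation of the exceptional divisor of $B$. For a subvariety $S\subset B$, define a coherent sheaf on $S$ locally by
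\[
\cA_S=(\Omega_S\oplus\cO_S\,\varepsilon_f)\big/(df-f\varepsilon_f),
\]
and glue by $\varepsilon_{uf}=\varepsilon_f+du/u$ for units $u$. Restriction of forms gives a surjection $\cA_B|_S\to\cA_S$. There are two cases.

(i) If $S$ lies in the exceptional divisor, then $f$ vanishes on $S$ and the relation is trivial. So $\cA_S$ has generic rank $\dim S+1$.

(ii) Otherwise $S$ is the proper transform of a subvariety $Z\not\subset X$. Let $\tZ$ be a model of $Z$ adapted to $X\cap Z$; it maps to $S$. Then $\varepsilon_f\mapsto df/f$ identifies the pull-back of $\cA_S$, modulo torsion, with $\Lambda_{Z,X\cap Z}$. To see this, take $f\in I$. The ring $\cO_S$ is locally generated over $\cO_Z$ by the ratios $g/f$ with $g\in I$, and
\[
d(g/f)=dg/f-(g/f)\,df/f .
\]
In particular, $\cA_B$ surjects onto $C$ on $V$.

From now on, $S$ is the image of $U$ in $B$. Case (i) occurs exactly when $Z\subset X$. In that case, let $\tZ$ be the Nash blow-up of $Z$, and let $\tS$ be a model of $S$ on which the pull-back of $\cA_S$, modulo torsion, is a bundle $R$. In case (ii), take $\tS=\tZ$ adapted, and $R=\Lambda_{Z,X\cap Z}$. In both cases, replace $U$ by a model mapping to $\tZ$ and to $\tS$.

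\subsection{Three lemmas}
Let $K$ be the function field of $U$, and $\Omega_K$ its module of differentials over the ground field. Let $w\in W$ be the image of the generic point of $U$, and let $u_1,\dots,u_s$ be local equations of the components of $D$ through $w$.

The kernel of $\Omega_W\otimes K\to\Omega_W(\log D)\otimes K$ is spanned by the $du_j$, and the $u_j$ vanish identically on $U$. Therefore:
\begin{equation}\label{eqvan}
\text{an element of $\Omega_W\otimes K$ that maps to $0$ in $\Omega_W(\log D)\otimes K$ maps to $0$ in $\Omega_K$.}
\end{equation}
Moreover, the maps $\Omega_Z\otimes K\to\Omega_K$ and $\Omega_S\otimes K\to\Omega_K$ are injective, because the characteristic is $0$.

\begin{lemma}\label{L1}
On $U$, the surjection $\Omega_M\oplus A'\to\Lambda_Z$, $(\omega,a')\mapsto\omega|_Z$, factors through $Q$.
\end{lemma}

\begin{proof}
The map $\Omega_M\oplus A'\to A\oplus A'\to Q$ is onto, and we must show that its kernel maps to zero in $\Lambda_Z$. Since $U$ is integral and $\Lambda_Z$ is locally free, it suffices to check this at the generic point.

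Let $(\omega,a')$ be in the kernel there. By (G2), $\omega$ maps to zero in $A'\otimes K$, hence in $\Omega_W(\log D)\otimes K$. By \eqref{eqvan} it maps to zero in $\Omega_K$, and therefore in $\Omega_Z\otimes K=\Lambda_Z\otimes K$.
\end{proof}

\begin{lemma}\label{L2}
On $U$, the surjection $\cA_B\oplus C'\to R$, $(\omega,c')\mapsto\omega|_S$, factors through $Q'$.
\end{lemma}

\begin{proof}
The map $\cA_B\oplus C'\to Q'$ is onto. As before, (G2) reduces us to the following assertion: if $\omega\in\cA_B\otimes K$ maps to zero in $\Omega_W(\log D)\otimes K$, then it maps to zero in $\cA_S\otimes K=R\otimes K$.

Write $\omega=\alpha+b\,\varepsilon_f$, with $\alpha\in\Omega_B\otimes K$ and $b\in K$. In case (ii) we may take $b=0$, since $f$ is invertible in $K$. In case (i), $f$ vanishes at $w$. So near $w$ it is a unit times $\prod u_j^{m_j}$, with some $m_j>0$. The residue along $u_j=0$ is a linear form on $\Omega_W(\log D)\otimes K$. It kills the image of $\alpha$ and sends $df/f$ to $m_j$. Hence $m_jb=0$, so $b=0$.

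In either case $\omega$ is the image of $\alpha$. By \eqref{eqvan}, $\alpha$ maps to zero in $\Omega_K$, and hence in $\Omega_S\otimes K$.
\end{proof}

\begin{lemma}\label{L3}
Let $\varphi$ be a map between bundles of rank $e$ on a variety $U$, which is an isomorphism off a proper closed subset. Then $\delta(\varphi)\cap[U]$ has no components of dimension less than $\dim U-e$.
\end{lemma}

\begin{proof}
Choose a complete flag in the generic fiber of the source, and take its image in the target. On a model of $U$, both extend to flags of subbundles. The map $\varphi$ respects these flags, since it does so generically, and its graded pieces are isomorphisms wherever $\varphi$ is. By ($\delta2$) and ($\delta3$), the class is then a sum of divisors, each capped with the total Chern classes of $e-1$ line bundles.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Claim~\ref{claim}]
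Put $m=\dim Z$. By Lemmas~\ref{L1} and~\ref{L2}, there are exact sequences of bundles on $U$
\[
0\to\kappa\to Q\to\Lambda_Z\to0,\qquad 0\to\kappa'\to Q'\to R\to0 .
\]

(a) The bundle $\kappa$ has rank $n-m$, so $c(\kappa^\vee)\cap[U]$ has no components of dimension less than $m$. Its push-forward to $\tZ$ is therefore $q[\tZ]$ for some integer $q$. By the projection formula, $c(Q^\vee)\cap[U]$ pushes forward to $q\,\cma(Z)$. Comparing top-dimensional terms gives $q=q(U)$.

(b) Suppose first that $Z\subset X$. By ($\delta1$),
\[
\delta(\psi)\cap[U]=c(Q^\vee)\cap[U]-c(Q'^\vee)\cap[U].
\]
By (a), the first term pushes forward to $q(U)\cma(Z)=q(U)\lambda(X,Z)$. For the second, $R$ has rank $\dim S+1$, so $\kappa'$ has rank $n-\dim S-1$. All components of $c(\kappa'^\vee)\cap[U]$ thus have dimension greater than $\dim S$, and push forward to zero in $\tS$. As $R$ is pulled back from $\tS$, the class $c(Q'^\vee)\cap[U]$ also pushes forward to zero in $\tS$, and hence in $X$.

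Suppose next that $Z\not\subset X$. The map $\psi$ lies over the inclusion $\psi_2:\Lambda_Z\to R=\Lambda_{Z,X\cap Z}$, as one checks on $\Omega_M\oplus A'$. So it restricts to a map $\psi_1:\kappa\to\kappa'$ between bundles of rank $n-m$, which is an isomorphism over $M\smallsetminus X$. By ($\delta3$),
\[
\delta(\psi)\cap[U]=c(R^\vee)\,\delta(\psi_1)\cap[U]+\delta(\psi_2)\,c(\kappa^\vee)\cap[U].
\]
Push this forward to the inverse image of $X$ in $\tZ$, which has dimension less than $m$. By Lemma~\ref{L3}, $\delta(\psi_1)\cap[U]$ has components only in dimension at least $m$. So the first term pushes forward to zero. By the proof of (a), the second pushes forward to $q(U)\,\delta(\psi_2)\cap[\tZ]$, whose image in $A_*X$ is $q(U)\lambda(X,Z)$.
\end{proof}

This proves Proposition~\ref{key}, and with it Theorems~\ref{I1}, \ref{I2} and~\ref{I3}.

\section{Formulas with a single divisor}

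We now prove Theorem B. In each case, the formula already fails after push-forward to $M$.

\subsection{A nodal cubic in space}\label{cubic}

\begin{proof}[Proof of Theorem B(1)]
If $Y=X$, the right-hand side of $(*)$ is zero. So assume that $Y$ is finite, and take degrees in $(*)$. The left-hand side gives $\chi(X)=1$. On the right, the terms not involving $\cY$ give Fulton's class $c(T\PP^3)\cap s(X,\PP^3)$, which has degree $0$. The other terms are supported over a finite set, and only their zero-dimensional parts survive push-forward. Hence $(*)$ requires
\[
-3X^2\cY+3X\cY^2-\cY^3=1 .
\]

Choose an affine chart containing $Y$ in which $X$ has ideal $(z,F(x,y))$. Then $Y$ has ideal $(z)+J_0$, where $J_0$ is an ideal of the plane containing $F$. Let $\Sigma$ be the blow-up of the plane along $J_0$, with exceptional divisor $G$, and put $e=-G^2$. We may compute the three numbers on models of $\Sigma\times\Af^1$. Since $\cY$ is complete, $\operatorname{div}(z)\cdot\cY^2=0$.

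The bundle $\cO(-X)$ is generated by two sections, so $X^2\cY=0$.

On the blow-up of $G\times0$, the divisor $\operatorname{div}(z)-\cY$ is a copy of $\Sigma$, on which $\cY$ restricts to $G$. So $\cY^3=e$.

On the blow-up of $(z,F)$, the divisor $\operatorname{div}(z)-X$ is a copy of $\Sigma$. Near it, $z$ is a multiple of $F$, so the inverse image of $Y$ there is already the divisor $G$. Hence $X\cY^2=e$.

The required equation is therefore $2e=1$, which is impossible.
\end{proof}

This example is an almost smooth complete intersection in the sense of \cite{FW}, so it also contradicts Theorem 1.1 of that preprint. The argument there treats the scheme with ideal $I_XI_Y^k$ as a subscheme of the nonsingular variety in which $X$ is a hypersurface. In our example $z\notin I_XI_Y^k$ for $k\ge1$, so that step fails.

\subsection{Monomial subschemes}
Let $X\subset\Af^n$ be a monomial subscheme. The torus acts by automorphisms of the pair, so every rule assigns to $X$ a monomial subscheme. That subscheme is supported on $X$, as one sees by pulling back along the map from $\Af^n\smallsetminus X$ to a point.

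Identify a Laurent monomial $x^a$ with the linear form $\sum a_it_i$. A monomial ideal then has an \emph{order function} on the positive orthant: the minimum of the linear forms of its monomials.

Let $\Delta$ be the divisor $X-\cY$ of part (2), or $\cY'-\cY''$ of part (3), and let $d$ be the corresponding difference of order functions. Choose a unimodular subdivision of the orthant on whose cones both order functions are linear. For a maximal cone $\sigma$, let $d_\sigma$ be the linear form that agrees with $d$ on $\sigma$. Let $w_{\sigma,1},\dots,w_{\sigma,n}$ be the basis dual to the generators of $\sigma$.

To obtain global examples, let $M_N$ be the total space of the sum of the $n$ hyperplane bundles on $(\PP^N)^n$. Its Chow ring is $\mathbb Z[t_1,\dots,t_n]/(t_i^{N+1})$. Let $X_N\subset M_N$ be the bundle with fiber $X$. Locally on the base, this pair is a smooth pull-back of $X\subset\Af^n$. So the rules assign to $X_N$ the bundles associated with their values on $X$.

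Suppose that the proposed formula holds for every $X_N$. Letting $N$ grow, and applying the localization formula \cite{EG} to $\pi_*\bigl(1/(1+\Delta)\bigr)$, we get
\begin{equation}\label{eqloc}
1-\lim_{N\to\infty}\frac{\csm(X_N)}{c(TM_N)}
=\sum_\sigma\frac{t_1\cdots t_n}{w_{\sigma,1}\cdots w_{\sigma,n}}\cdot\frac1{1+d_\sigma}.
\end{equation}
In the examples below, both sides are rational functions of $t$, and we compare their poles.

\begin{proof}[Proof of Theorem B(2)]
Let $X\subset\Af^3$ have ideal $(x_3,x_1x_2)$. By inclusion-exclusion,
\begin{equation}\label{eqnode}
\frac{\csm(X_N)}{c(TM_N)}=\frac{t_3}{1+t_3}\left(1-\frac1{(1+t_1)(1+t_2)}\right).
\end{equation}
This has a pole along $1+t_3=0$, so \eqref{eqloc} forces $d_\sigma=t_3$ for some $\sigma$. On this cone, the order function of $Y$ is $\min(t_3,t_1+t_2)-t_3\le0$. It therefore vanishes at an interior point of the orthant, which means that $Y=\emptyset$. Then $(*)$ says that \eqref{eqnode} equals the Segre class
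\[
\frac{t_3(t_1+t_2)}{(1+t_3)(1+t_1+t_2)}.
\]
The two differ in degree $3$, a contradiction. Thus \eqref{eqloc} fails in some degree, and $(*)$ fails in that codimension for all large $N$.

The scheme $X_N$ is reduced, with two components. To obtain a variety, remove from the base the diagonal of the first two factors; this does not affect codimensions less than $N$. Then divide by the free involution that exchanges these two factors, together with $x_1$ and $x_2$. The image of $X_N$ is integral. Both sides of $(*)$ commute with \'etale pull-back, so the formula fails for the quotient as well.
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
Let $X\subset\Af^2$ have ideal $(x_2,x_1^a)$. The left-hand side of \eqref{eqloc} is
\[
1-\frac{t_1t_2}{(1+t_1)(1+t_2)}.
\]
If a linear form $\ell$ occurs among the $d_\sigma$, then $\sum_{d_\sigma=\ell}1/(w_{\sigma,1}w_{\sigma,2})\ne0$. Indeed, order the cones around the quadrant. The first ray of the first cone in the sum belongs to no other cone in the sum, and so contributes a pole.

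This sum is homogeneous, so for $\ell\ne0$ the right-hand side of \eqref{eqloc} has a pole along $1+\ell=0$. It follows that the nonzero linear pieces of $d$ are exactly $t_1$ and $t_2$. In the open quadrant, the forms $0,t_1,t_2$ take distinct values away from the diagonal. By continuity, $d=t_1$ on one side of the diagonal and $d=t_2$ on the other.

Now let $m$ bound the degrees of the polynomials defining the two rules for $n=r=2$, as well as the orders of the derivatives in them. Take $a>2m$. Every monomial occurring in the resulting generators either equals $x_2^b$ with $b\le m$, or is divisible by $x_1^{a-m}$. Each of the two ideals is generated by these monomials, since it is a monomial ideal. One of the first kind must occur, since the ideal has no zeros away from the origin.

As $a-m>m$, each order function equals $bt_2$ near the diagonal, for the least such $b$. So $d$ is linear near the diagonal, a contradiction.
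\end{proof}

The examples in part (3) are nonreduced. We have not decided whether a difference $\cY'-\cY''$ of two rules can work if one drops the jacobian type condition, or asks for the formula only when $X$ is reduced.

\section{Remarks and applications}

\subsection{The nodal cubic again}
For the curve of \S\ref{cubic}, take $f_1=z$ and $f_2=F$ in Theorem~\ref{I2}. Then $Y_1=\emptyset$, and $Y_2=Y$ is the reduced node. With $h$ the hyperplane class, the formula reads
\[
\csm(X)=(1+h)^4\cap\pi_*\left(1-\frac{(1+h-X)(1+3h-X)}{(1+h)(1+3h-\cY)}\right).
\]
Since $(h-X)(3h-X)=0$, the terms without $\cY$ give Fulton's class in $\PP^3$. The others contribute $-X^2\cY+2X\cY^2-\cY^3$, which equals $1$ by the computation in \S\ref{cubic} with $e=1$. This is the correct Euler characteristic, whereas $(*)$ gives $2$.

\subsection{The class of an abstract variety}
Theorem A also computes $\csm$ when no ambient variety is given.

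\begin{prop}
Let a scheme $X$ be the disjoint union of nonsingular locally closed subvarieties $U_i$. Let $Z_i$ be the closure of $U_i$, and give $\partial_i=Z_i\smallsetminus U_i$ any closed subscheme structure. If $\pi_i:\tZ_i\to Z_i$ is adapted to $\partial_i$, then
\[
\csm(X)=\sum_i\pi_{i*}\bigl(c(\Lambda_{Z_i,\partial_i}^\vee)\cap[\tZ_i]\bigr).
\]
\end{prop}

\begin{proof}
By Theorem~\ref{I1} and ($\delta1$), the $i$-th term is
\[
\cma(Z_i)-c_*(\Eu_{Z_i}\cdot\one_{\partial_i})=c_*(\Eu_{Z_i}\cdot\one_{U_i}).
\]
Since $U_i$ is nonsingular, this is $c_*(\one_{U_i})$.
\end{proof}

The analogous sums in \cite{A2,A3} use normal crossing compactifications of the $U_i$. Here a canonical modification of $Z_i$ suffices, however singular it may be, and no Euler obstructions appear in the formula.

\subsection{Pull-backs without transversality}
Let $g:M'\to M$ be any morphism of varieties, and let $Z\subset M$ be a subvariety. The graph of $g$ embeds $g^{-1}(Z)$ as a closed subscheme of $M'\times Z$. The Euler obstruction is multiplicative on products \cite{M}, so
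\[
c_*(\Eu_{M'}\cdot g^*\Eu_Z)=\lambda\bigl(g^{-1}(Z),\,M'\times Z\bigr).
\]
Euler obstructions of subvarieties form a basis for the constructible functions. Hence this determines $c_*(\alpha\cdot g^*\beta)$ for all constructible $\alpha$ and $\beta$, with no transversality hypothesis.

\subsection{The characteristic}
The assumption on the ground field cannot simply be dropped. In characteristic $p$, the subscheme $X=\{x^p=0\}$ of $M=\PP^1$ has $\Lambda_{M,X}=\Lambda_M$. The right-hand side of $(**)$ is then $0$, rather than the class of a point.

\end{document}
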